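\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\X}{\mathfrak X}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Poisson cohomology of weighted polynomial rings without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang, Tang, Wang and Zhang that
characterizes, in twelve equivalent ways, the graded Poisson structures on a
weighted polynomial ring $\kk[x,y,z]$ that come from a balanced irreducible
potential. We show that an irreducible potential with a non-isolated
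singularity has degree at most one in a suitable generator. Ozone derivations
can then be integrated term by term in a Laurent polynomial ring, and the Euler
derivation shows that the integral has no poles. No classification of
potentials and no spectral sequence is needed. Applications to rigidity and to
Poisson automorphisms are included.
\end{abstract}

\maketitle

\section*{Introduction}

Poisson cohomology records the center, the derivations and the deformations of
a Poisson algebra \cite{LPV}. On $\kk[x,y,z]$, a unimodular Poisson structure
is given by one polynomial $\Omega$, its potential. Van den Bergh \cite{VdB}
computed the Poisson homology for smooth cubic potentials, and Pichereau
\cite{Pi} treated all weighted homogeneous potentials with an isolated
singularity. Tang, Wang and Zhang \cite{TWZ} computed the cohomology for every
irreducible cubic and related it to the rigidity of graded twists. Huang, Tang,
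Wang and Zhang \cite{HTWZ} extended this to arbitrary positive weights. The
purpose of this paper is to give an elementary proof of their theorem.

\subsection{General setup}
The base field $\kk$ is algebraically closed of characteristic zero. We write
$|f|$ for the degree of a homogeneous element and $h_M(t)$ for the Hilbert
series of a graded vector space $M$. The following is in force throughout.

\begin{hypothesis}\label{hyp}
The algebra $A=\kk[x,y,z]$ is graded by positive integers $|x|=a$, $|y|=b$,
$|z|=c$, and $n:=a+b+c$. It carries a nonzero Poisson bracket with
$\{A_i,A_j\}\subseteq A_{i+j}$, whose Poisson center is denoted by $Z$.
\end{hypothesis}

A potential $\Omega$ is \emph{balanced} if $\Omega_x\Omega_y\Omega_z\neq0$ for
every choice of graded generators $(x,y,z)$. A Poisson derivation is
\emph{ozone} if it vanishes on $Z$. The other terms below are recalled in
Section \ref{sec1}. Put
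\[
\Phi(t):=\frac{(1-t^{a+b})(1-t^{a+c})(1-t^{b+c})}
{t^n(1-t^n)(1-t^a)(1-t^b)(1-t^c)}.
\]

\subsection{Poisson cohomology}
Results of \cite{HTWZ} are numbered as in its arXiv version.

\begin{theorem}[{\cite[Theorem 0.6]{HTWZ}}]\label{main}
Under Hypothesis \ref{hyp}, the following are equivalent.
\begin{enumerate}
\item $rgt(A)=0$, and $A$ has no nonzero Poisson derivation of negative degree.
\item All graded twists of $A$ are isomorphic to $A$, and $A$ has no nonzero
Poisson derivation of negative degree.
\item The space of Poisson derivations has Hilbert series
$\frac1{(1-t^a)(1-t^b)(1-t^c)}$.
\item $h_{PH^1(A)}(t)=\frac1{1-t^n}$.
\item $h_{PH^1(A)}(t)=h_Z(t)$.
\item Each Poisson derivation can be written as $uE+H_f$, with $u\in Z$ unique
and $f\in A$ unique modulo $Z$.
\item Each ozone derivation is Hamiltonian.
\item $A$ is unimodular, and its potential is irreducible and balanced.
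\item $h_{PH^3(A)}(t)-h_{PH^2(A)}(t)=t^{-n}$.
\item $A$ is unimodular and $h_{PH^2(A)}(t)=\Phi(t)-t^{-n}$.
\item $A$ is unimodular and $h_{PH^3(A)}(t)=\Phi(t)$.
\item $A$ is unimodular and $uPH^2$-vacant.
\end{enumerate}
\end{theorem}

Three points of wording differ from \cite{HTWZ}. In (9) the exponent is printed
there as $n$, although the proof there has the correct value $-n$. In (12) we
mention unimodularity because vacancy is defined only in that case. Finally,
the zero bracket has to be excluded, since it satisfies (7) and none of the
other conditions [Remark \ref{zero}].

\subsection{Ozone derivations}
Theorem \ref{main} follows by counting dimensions from the next statement,
which carries all of its difficulty.

\begin{theorem}\label{core}
Suppose that $A$ is unimodular with potential $\Omega$. The following are
equivalent.
\begin{enumerate}
\item[(i)] Each ozone derivation is Hamiltonian.
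\item[(ii)] There is no nonzero homogeneous ozone derivation of degree $\le0$.
\item[(iii)] $\Omega$ is irreducible and balanced.
\end{enumerate}
\end{theorem}

The proof in \cite{HTWZ} begins by classifying all potentials of degree $n$,
and computes $rgt(A)$ for each entry of the resulting tables. The irreducible
potentials with non-isolated singularities are then divided into four families.
The balanced families are handled by a condition on Koszul homology called
$K_1$-sealedness, combined for one family with filtrations chosen case by case
and a spectral sequence.

We replace these steps by two observations. First, an irreducible potential
with a non-isolated singularity can be written as $gz+h(x,y)$, where $g$ is
zero or a monomial in $x,y$ [Lemma \ref{linear}]. Second, when $g$ is a
monomial, a single integration shows that all ozone derivations are Hamiltonian
[Proposition \ref{laurent}]. This argument is the same for all weights, and for
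nodal and cuspidal curves alike.

Several ingredients come from earlier work. The case of an isolated singularity
is Pichereau's \cite[Corollary 3.8]{Pi}, and we give a variant of her
induction. The twisting formula and the use of Hilbert series to compare the
conditions come from \cite{TWZ,HTWZ}. Computing derivations in a Laurent ring
and then removing denominators is a known strategy; see Launois, Lopes and
Oppong \cite{LLO} and the references there for Poisson nilpotent algebras. No
result of \cite{HTWZ}, \cite{TWZ} or \cite{LLO} is assumed. Apart from basic
definitions and vector calculus, we use the polynomial Poincar\'e lemma and the
exactness of the Koszul complex of a regular sequence.

Section \ref{sec1} fixes notation. Section \ref{sec2} proves Theorem
\ref{core}, and Section \ref{sec3} deduces Theorem \ref{main}. Section
\ref{sec4}, which is not needed for these proofs, applies Theorem \ref{core} to
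the rigidity and automorphism theorems of \cite{HTWZ}.

\section{Preliminaries}\label{sec1}

\subsection{Terminology}
Let $\X^i$ be the space of skew-symmetric $i$-derivations of $A$. We identify
$\delta\in\X^1$ with the vector $(\delta(x),\delta(y),\delta(z))$, an element
$v\in\X^2$ with $(v(y,z),v(z,x),v(x,y))$, and $w\in\X^3$ with $w(x,y,z)$. Thus
$\delta(f)=\delta\cdot\nabla f$ and
\[
h_{\X^1}=(t^{-a}+t^{-b}+t^{-c})h_A,\qquad
h_{\X^2}=t^{-n}(t^a+t^b+t^c)h_A,\qquad h_{\X^3}=t^{-n}h_A.
\]
The Euler derivation is $E=(ax,by,cz)$. It is a Poisson derivation, with
$\divv E=n$ and $E\cdot\nabla f=|f|f$ for homogeneous $f$. Automorphisms of $A$
have constant Jacobian, so the divergence of a derivation does not depend on
the generators.

Let $\pi\in\X^2$ be the bracket. The Hamiltonian derivation of $f$ is
$H_f=\{f,-\}=\pi\times\nabla f$. We write $Hd\subseteq Od\subseteq Pd$ for the
spaces of Hamiltonian, ozone and Poisson derivations. Since $Hd\cong A/Z$, the
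space $Hd$ lives in positive degrees.

The Poisson complex $(\X^\bullet,d^\bullet)$ has differentials of degree zero.
Its cohomology satisfies $PH^0(A)=Z$ and $PH^1(A)=Pd/Hd$. The alternating sum
of the $h_{\X^i}$ is $(1-t^{-a})(1-t^{-b})(1-t^{-c})h_A=-t^{-n}$, so
\begin{equation}\label{euler}\tag{E1.1}
h_{PH^3(A)}-h_{PH^2(A)}=t^{-n}+h_Z-h_{PH^1(A)}.
\end{equation}

\subsection{Twists and the modular derivation}
The modular derivation is defined by $\m(f)=-\divv H_f$; as a vector,
$\m=-\curl\pi$. It has degree zero, has divergence zero and vanishes on $Z$.
Taking the divergence of $H_{\{f,g\}}=[H_f,H_g]$ gives
$\m(\{f,g\})=\{\m(f),g\}+\{f,\m(g)\}$. Hence $\m\in Od_0$. The algebra $A$ is
\emph{unimodular} if $\m=0$, and this property is invariant under Poisson
isomorphisms.

Following \cite{TWZ}, let $Gspd(A)$ be the space of derivations $\delta$ of
degree zero for which $E\wedge d^1\delta=0$, that is, $E\cdot d^1\delta=0$. It
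contains $Pd_0$. One sets $rgt(A)=1-\dim Gspd(A)$. The \emph{graded twist}
$A^\delta$ by $\delta\in Gspd(A)$ has bracket $\pi+E\times\delta$. Since
$[E,\delta]=0$, we have $\curl(E\times\delta)=\divv(\delta)E-n\delta$. So the
modular derivation of $A^\delta$ is
\begin{equation}\label{twist}\tag{E1.2}
\m+n\delta-\divv(\delta)E.
\end{equation}

\subsection{The unimodular case}
Suppose that $\m=0$. By the Poincar\'e lemma, $\pi=\nabla\Omega$ for a unique
nonzero $\Omega\in A_n$, the \emph{potential}. It is central, and a change of
graded generators only multiplies it by a nonzero scalar. Evaluating the
differentials on generators gives \cite[Section 2.1]{Pi}
\begin{equation}\label{diff}\tag{E1.3}
d^1\delta=\divv(\delta)\nabla\Omega-\nabla(\delta(\Omega)),\qquad
d^2v=-\nabla\Omega\cdot\curl v.
\end{equation}
One says that $A$ is \emph{$uPH^2$-vacant} if $\ker d^2$ equals
$M^2:=\{f\nabla\Omega+\nabla g\mid f,g\in A\}$. We shall also use the triple
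product formula
\begin{equation}\label{triple}\tag{E1.4}
E\times(\nabla\Omega\times\omega)=(E\cdot\omega)\nabla\Omega-n\Omega\,\omega .
\end{equation}

\begin{lemma}\label{basic}
Let $A$ be unimodular with potential $\Omega$.
\begin{enumerate}
\item If $f\in Z$ is homogeneous, then $f^n\in\kk\Omega^{|f|}$. In particular,
$Z=\kk[\Omega]$ when $\Omega$ is irreducible.
\item $Od=\{\delta\in Pd\mid\delta(\Omega)=0\}
=\{\delta\in\X^1\mid\delta(\Omega)=\divv\delta=0\}$.
\item $Pd=ZE\oplus Od$.
\item $Gspd(A)=Pd_0$. Consequently $rgt(A)=-\dim Od_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Taking $\omega=\nabla f$ in \eqref{triple} gives
$|f|f\nabla\Omega=n\Omega\nabla f$. So $f^n/\Omega^{|f|}$ has zero gradient and
is a scalar. The second claim follows by unique factorization.

(2) By (1), a derivation that kills $\Omega$ kills $Z$. By \eqref{diff}, such a
derivation is Poisson exactly when its divergence is zero.

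(3) Let $0\ne\delta\in Pd$ be homogeneous of degree $r$; then $r>-n$. The
equation $E\cdot d^1\delta=0$ says that $\delta(\Omega)=n\Omega u$, where
$u=\divv(\delta)/(n+r)$. Poisson derivations preserve $Z$, so $\Omega u$ is
central, and hence so is $u$. Now $\delta-uE$ is a Poisson derivation that
kills $\Omega$. The sum is direct because $uE(\Omega)=nu\Omega$.

(4) If $\delta$ has degree zero, then $\divv\delta\in\kk$, and
$d^1\delta=\nabla F$ with $F=\divv(\delta)\Omega-\delta(\Omega)\in A_n$. Thus
$E\cdot d^1\delta=nF$ vanishes only if $d^1\delta=0$. The formula for $rgt(A)$
follows from (3).
\end{proof}

\section{Potentials and ozone derivations}\label{sec2}

In this section $A$ is unimodular with potential $\Omega$. We say that $\Omega$
has an \emph{isolated singularity} if the origin is the only common zero of
$\Omega_x,\Omega_y,\Omega_z$. The letters $a,b,c$ always denote the degrees of
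the current generators, which are not ordered unless we say so.

\subsection{A linear variable}

\begin{lemma}\label{linear}
Let $\Omega$ be irreducible with a non-isolated singularity. Then, in suitable
graded generators, $\Omega=gz+h$, where $h\in\kk[x,y]$ and $g$ is zero or a
monomial in $x,y$.
\end{lemma}

\begin{proof}
We first find generators such that $\Omega$ has degree at most one in one of
them. Assume that $a\le b\le c$.

If $a=b=c$, then $\Omega$ is an ordinary cubic form. Move a singular point to
$(0,0,1)$. The coefficients of $z^3$, $xz^2$ and $yz^2$ then vanish, as
required. The case $a<b=c$ does not occur: here $b\nmid n$, so every monomial
of degree $n$ is divisible by $x$.

Let $b<c$. Since $n<3c$, the degree of $\Omega$ in $z$ is at most two. The
coefficient of $z^2$ has degree $a+b-c<a$, so it is a scalar. If it is zero, we
are done. Otherwise $c=a+b$, and completing the square gives
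$\Omega=z^2-k(x,y)$ with $0\neq k\in A_{2c}$. The singularity is not isolated,
so $k=k_x=k_y=0$ along a curve. Hence $k=p^2q$ with $p$ irreducible. The factor
$q$ is not a scalar, because $\Omega$ is irreducible. So $|p|<a+b\le 2b$, and
$p$ is a linear combination of $y$ and a power of $x$. Being irreducible, $p$
either involves $y$ or is a scalar multiple of $x$. In both cases
$\kk[x,y]=\kk[p,s]$ for some $s\in\{x,y\}$, and $|p|+|s|=c$. Then $|q|=2|s|$,
so $q=\lambda^2s^2+q'$, where $\lambda\in\kk$ and $q'\in\kk[p,s]$ has degree at
most one in $s$. In the graded generators $p$, $s$ and $w=z-\lambda ps$, we get
\[
\Omega=w^2+2\lambda psw-p^2q',
\]
which has degree at most one in $s$.

After renaming the generators we have $\Omega=gz+h$ with $g,h\in\kk[x,y]$ and
$a\le b$; note that $|g|=a+b$. If $a=b$, then $g$ is a binary quadratic form,
and a linear change makes it $0$, $x^2$ or $xy$. If $a<b$, then
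$g=x(\lambda y+\mu x^{b/a})$, where $\mu=0$ unless $a\mid b$. When
$\lambda\ne0$, we take the second factor as the new $y$. When $\lambda=0$ and
$\mu\ne0$, we absorb $\mu$ into $z$.
\end{proof}

\subsection{Integration of ozone derivations}

\begin{proposition}\label{laurent}
Let $\Omega=gz+h$ be irreducible, where $h\in\kk[x,y]$ and $g=x^iy^j$. Then
$Od=Hd$.
\end{proposition}

\begin{proof}
Put $R=\kk[\Omega]$. Since $z=(\Omega-h)/g$, the algebra
\[
B:=A[x^{-1},y^{-1}]=R[x^{\pm1},y^{\pm1}]
\]
is a Laurent polynomial ring over $R$. Its bracket is $R$-bilinear, with
$\{x,y\}=g$. Let $D_x,D_y$ be the partial derivatives of $B$ over $R$.
Subscripts and $\nabla$ continue to refer to the coordinates $x,y,z$.

Let $\delta\in Od$. It extends to an $R$-linear Poisson derivation of $B$. Put
$\alpha=\delta(y)/g$ and $\beta=-\delta(x)/g$. The equation
$\delta(g)=\{\delta(x),y\}+\{x,\delta(y)\}$ reads
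\[
-g\beta D_xg+g\alpha D_yg=-gD_x(g\beta)+gD_y(g\alpha),
\]
that is, $D_y\alpha=D_x\beta$. Write $\alpha=\sum\alpha_{kl}x^{k-1}y^l$ and
$\beta=\sum\beta_{kl}x^ky^{l-1}$ with coefficients in $R$. Then
$l\alpha_{kl}=k\beta_{kl}$, so we can integrate every term with
$(k,l)\ne(0,0)$. We obtain $F\in B$ and $\lambda,\mu\in R$ such that
\[
\alpha=D_xF+\lambda/x,\qquad \beta=D_yF+\mu/y.
\]
Comparing values on $x$, $y$ and $\Omega$ shows that
\[
\delta=H_F+\frac\lambda xH_x+\frac\mu yH_y=\nabla\Omega\times\omega,
\qquad\text{where}\quad
\omega=\Big(F_x+\frac\lambda x,\ F_y+\frac\mu y,\ F_z\Big).
\]

It remains to remove the poles. The vector $E\times\delta$ has entries in $A$.
By \eqref{triple}, its first entry is
\begin{equation}\label{pole}\tag{E2.1}
\big(E(F)+a\lambda+b\mu\big)\Omega_x-n\Omega\Big(F_x+\frac\lambda x\Big).
\end{equation}
Expand in powers of $x$ with coefficients in $\kk[y^{\pm1},z]$. As $\Omega$ is
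irreducible, $\Omega_0:=\Omega(0,y,z)$ is nonzero, and so it is nonconstant.
Suppose that the lowest term of $F$ is $fx^{-m}$ with $m\ge1$. The first
summand of \eqref{pole} involves no power of $x$ below $x^{-m}$. So the
coefficient of $x^{-m-1}$ in \eqref{pole} is $nm\Omega_0f\ne0$, a
contradiction. Thus $F$ involves no negative power of $x$. The coefficient of
$x^{-1}$ in \eqref{pole} is now $-n\Omega_0\,\lambda(\Omega_0)$, where
$\lambda$ is read as a polynomial in one variable. Hence $\lambda=0$.

In the same way, the second entry of $E\times\delta$ shows that $F$ involves no
negative power of $y$ and that $\mu=0$. Therefore $F\in A$ and $\delta=H_F$.
\end{proof}

\begin{proposition}[Pichereau]\label{isolated}
If $\Omega$ has an isolated singularity, then $Od=Hd$.
\end{proposition}

\begin{proof}
Let $\delta\in Od$ be homogeneous of degree $r$. The partial derivatives of
$\Omega$ form a regular sequence, and $\delta\cdot\nabla\Omega=0$. By exactness
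of the Koszul complex, $\delta=\nabla\Omega\times v$, where the entries of $v$
are homogeneous of degrees $r-a$, $r-b$, $r-c$. If $r\le0$, then $v=0$.

Let $r>0$ and use induction on $r$. The vector $\delta'=\curl v$ has divergence
zero, and $\delta'(\Omega)=-\divv\delta=0$. So $\delta'$ is an ozone derivation
of degree $r-n$, and $\delta'=H_f$ for some $f\in A$. Euler's formula for the
entries of $v$ gives $rv=\nabla(E\cdot v)-E\times\delta'$. Taking the cross
product with $\nabla\Omega$, we find
\[
r\delta=H_{E\cdot v}+n\Omega\delta'=H_{E\cdot v+n\Omega f}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
(iii) $\Rightarrow$ (i): If the singularity is isolated, use Proposition
\ref{isolated}. If not, apply Lemma \ref{linear}. Since $\Omega$ is balanced,
$g=\Omega_z\neq0$, and Proposition \ref{laurent} applies.

(i) $\Rightarrow$ (ii): The space $Hd$ lives in positive degrees.

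(ii) $\Rightarrow$ (iii): If $\Omega_z=0$ in some graded generators, then
$\partial/\partial z$ is an ozone derivation of negative degree. So $\Omega$ is
balanced. For homogeneous $p,q$, the derivation $\nabla p\times\nabla q$ has
divergence zero, kills $p$ and $q$, and has degree $|p|+|q|-n$. Suppose that
$\Omega=pq$ with $0<|p|\le n/2$. Then $\nabla p\times\nabla q\in Od_0=0$, so
$\nabla p\times\nabla\Omega=0$. It follows that $\nabla p\times\nabla x$ and
$\nabla p\times\nabla y$ kill $\Omega$, and so are ozone. Ordering the
generators so that $a\le b\le c$, we have $a,b<n/2$. Both derivations then have
negative degree and must vanish. This forces $\nabla p=0$, a contradiction.
\end{proof}

\section{Poisson cohomology}\label{sec3}

\subsection{Hilbert series}
All the series in Theorem \ref{main} can be expressed through $Z$ and one
further space.

\begin{lemma}\label{series}
Let $A$ be unimodular. Put $X=Od/Hd$ and $\varepsilon=\frac1{1-t^n}-h_Z$. Then
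$\ker d^2/M^2\cong X$, and
\begin{align*}
h_{Pd}&=h_A+h_X,&
h_{PH^1(A)}&=h_Z+h_X=\tfrac1{1-t^n}-\varepsilon+h_X,\\
h_{PH^3(A)}&=\Phi+\varepsilon+h_X,&
h_{PH^2(A)}&=\Phi-t^{-n}+\varepsilon+2h_X.
\end{align*}
\end{lemma}

\begin{proof}
We have $h_{Od}=h_A-h_Z+h_X$, so the first row follows from Lemma
\ref{basic}(3).

The map $\curl:\X^2\to\X^1$ has degree zero. By the Poincar\'e lemma, its image
consists of the derivations of divergence zero. Its kernel consists of the
gradients and has Hilbert series $t^{-n}(h_A-1)$. By \eqref{diff} and Lemma
\ref{basic}(2), $\ker d^2=\curl^{-1}(Od)$. Since
$\curl(f\nabla\Omega+\nabla g)=-H_f$, we also have $M^2=\curl^{-1}(Hd)$. Hence
$\ker d^2/M^2\cong X$ and $h_{\ker d^2}=t^{-n}(h_A-1)+h_{Od}$. Therefore
\[
h_{PH^3(A)}=h_{\X^3}-h_{\X^2}+h_{\ker d^2}
=t^{-n}(2-t^a-t^b-t^c+t^n)h_A-t^{-n}-h_Z+h_X.
\]
This equals $\Phi+\varepsilon+h_X$, by the polynomial identity
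\[
(2-t^a-t^b-t^c+t^n)(1-t^n)-(1-t^a)(1-t^b)(1-t^c)
=(1-t^{a+b})(1-t^{a+c})(1-t^{b+c}).
\]
The formula for $PH^2(A)$ now follows from \eqref{euler}.
\end{proof}

\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\m\ne0$. We show that all twelve conditions fail. This is
clear for (8), (10), (11) and (12). Since $\divv\m=0\neq\divv E$, the
derivations $\m$ and $E$ are linearly independent in $Pd_0=PH^1(A)_0$. Looking
at degree zero, we see that (1), (3), (4), (5) and (6) fail, and then (9) fails
by \eqref{euler}. The derivation $\m$ is ozone and not Hamiltonian, so (7)
fails. By \eqref{twist}, the twist of $A$ by $-\m/n$ is unimodular, so (2)
fails.

Now let $A$ be unimodular, and keep the notation of Lemma \ref{series}. Note
that $X_{\le0}=Od_{\le0}$. By Theorem \ref{core},
\begin{equation}\label{key}\tag{E3.1}
X=0\iff X_{\le0}=0\iff(8).
\end{equation}
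Each remaining condition is equivalent to these.

\emph{Conditions (1) and (2).} By Lemma \ref{basic}(3,4), condition (1) says
that $X_{\le0}=0$. By \eqref{twist}, a twist $A^\delta$ is unimodular only if
$\delta\in\kk E$, and in that case $A^\delta=A$. So all twists are isomorphic
to $A$ exactly when $Gspd(A)=\kk E$. Thus (2) is equivalent to (1).

\emph{Conditions (3), (5), (6), (7), (9) and (12).} Each says that $X=0$. For
(7) this is the definition of $X$, and for (6) it follows from Lemma
\ref{basic}(3). For the other four it follows from Lemma \ref{series} and
\eqref{euler}.

\emph{Conditions (4), (10) and (11).} By Lemma \ref{series}, these say that
$h_X=\varepsilon$, $2h_X=-\varepsilon$ and $h_X=-\varepsilon$, respectively.
The series $\varepsilon$ has no terms of degree $\le0$, so each equation
implies $X_{\le0}=0$. Conversely, if the conditions in \eqref{key} hold, then
$h_X=0$, and $\varepsilon=0$ by Lemma \ref{basic}(1).
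\end{proof}

\begin{remark}\label{zero}
For the zero bracket, $Z=A$ and (7) holds trivially. The Poisson derivation
$\partial/\partial x$ has negative degree, which rules out (1)--(6) and (9).
The potential is zero, which rules out (8) and (12). Finally, each $h_{\X^i}$
has a triple pole at $t=1$ while $\Phi$ has a simple pole, which rules out (10)
and (11).
\end{remark}

\section{Rigidity and automorphisms}\label{sec4}

In this section $A$ is unimodular with potential $\Omega$.

\subsection{Rigidity of graded twistings}

\begin{theorem}[{\cite[Theorem 0.4]{HTWZ}}]
We have $rgt(A)=0$ if and only if $\Omega$ is irreducible.
\end{theorem}

\begin{proof}
Recall that $rgt(A)=-\dim Od_0$. Let $\Omega$ be irreducible and
$\delta\in Od_0$. If $\Omega$ is balanced, then $\delta=0$ by Theorem
\ref{core}. Otherwise we may assume that $\Omega\in\kk[x,y]$. By Euler's
formula, $\Omega_x$ and $\Omega_y$ are coprime, so $\delta(\Omega)=0$ gives
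$\Omega_y\mid\delta(x)$. As $|\Omega_y|>a$, we get $\delta(x)=\delta(y)=0$.
Then $\divv\delta=0$ gives $\delta(z)\in\kk[x,y]_c$. Now $\Omega$ contains a
pure power of $x$ and a pure power of $y$, so $L=\operatorname{lcm}(a,b)$
divides $n$. Thus $\kk[x,y]_n$ consists of the binary forms of degree $n/L$ in
$x^{L/a}$ and $y^{L/b}$, and irreducibility forces $n=L$. Hence the element
$xy\,\delta(z)$ of $\kk[x,y]_n$ is zero, and $\delta=0$.

Conversely, suppose that $Od_0=0$ and $\Omega=pq$, with $p$ irreducible and $q$
nonconstant. Then $\nabla p\times\nabla q=0$, so $p$ is central. By Lemma
\ref{basic}(1), $\Omega\in\kk p^l$ for some $l\ge2$. For any $f\in A_{n-|p|}$
we have $\nabla p\times\nabla f\in Od_0=0$, so $f$ is central and
$f\in\kk p^{l-1}$. But $\dim A_{n-|p|}\ge2$. Indeed, if $p$ contains two
monomials, take their $(l-1)$st powers. If not, $p$ is a scalar multiple of a
generator, say $x$, and we take $x^{l-1}$ and $yz$.
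\end{proof}

\subsection{Poisson automorphisms}
Let $P_\xi=A/(\Omega-\xi)$ for $\xi\in\kk$, filtered by degree. The next
theorem is the structural part of \cite[Theorem 0.5]{HTWZ}, where it is proved
with Poisson valuations and explicit normal forms. For $a=b=c=1$, the statement
about $A$ is due to Makar-Limanov, Turusbekova and Umirbaev \cite{MTU}. The
passage from the quotients $P_\xi$ to $A$ follows an idea of \cite{HTWZ}. We do
not rederive the explicit lists of automorphisms given there.

\begin{theorem}
Let $\Omega$ have an isolated singularity. Then every Poisson isomorphism
$P_\eta\to P_\xi$ preserves degrees, and all Poisson automorphisms of $P_0$ and
of $A$ are graded.
\end{theorem}

\begin{proof}
The potential is irreducible and balanced, since otherwise it would be singular
along a curve. The associated graded Poisson algebra of $P_\xi$ is the domain
$P_0$.

Let $\phi:P_\eta\to P_\xi$ be a Poisson isomorphism, and let $\tau>0$ be the
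maximum of $\deg\phi(u)/|u|$ over $u\in\{x,y,z\}$. For homogeneous $f\in A$,
let $\psi(f)\in P_0$ be the class of $\phi(f)$ in degree $\tau|f|$, taken to be
zero if $\deg\phi(f)<\tau|f|$. This is a Poisson homomorphism that kills
$\Omega$, so it induces $\psi:P_0\to P_0$. It does not kill all of $x,y,z$.
Since the singularity is isolated, it does not kill all of the brackets
$\Omega_x,\Omega_y,\Omega_z$. Elements with nonzero bracket are algebraically
independent, so the image of $\psi$ has transcendence degree two, and $\psi$ is
injective. Hence $\deg\phi(f)=\tau\deg f$ for all nonzero $f\in P_\eta$. As
$\phi$ is onto, $\tau=1$.

In both $P_0$ and $A$, the part of positive degree is the radical of the ideal
generated by all brackets, so Poisson automorphisms preserve it. On $P_0$ we
can therefore repeat the argument with lowest terms in place of highest terms.
Thus an automorphism of $P_0$ preserves both the highest and the lowest degree
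of each element, and so it is graded.

Let $\phi$ be a Poisson automorphism of $A$. It preserves $Z=\kk[\Omega]$ and
$A_{>0}$, so $\phi(\Omega)=\lambda\Omega$ with $\lambda\in\kk^\times$. The
induced automorphism of $P_0$ is graded. It lifts to a graded Poisson
automorphism of $A$, because the generators and their brackets have degree less
than $n$. Composing with the inverse of this lift, we may assume that $\phi$ is
the identity modulo $\Omega$. If $\phi\ne\mathrm{id}$, the lowest homogeneous
component of $\phi-\mathrm{id}$ is a nonzero Poisson derivation $\delta$ of
some degree $r>0$. It kills $\Omega$, since $\phi(\Omega)=\lambda\Omega$.

Choose a graded complement $C$ of $\Omega A$ in $A$. For $u\in\{x,y,z\}$, write
$\phi(u)=\sum_i\Omega^if_i$ with $f_i\in C$. Since $\phi$ induces isomorphisms
$P_{\lambda\xi}\to P_\xi$, the element $\sum_i\xi^if_i$ has degree at most
$|u|$ for every $\xi$. So every $f_i$ has degree at most $|u|$. The component
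$\delta(u)$, of degree $|u|+r$, is therefore divisible by $\Omega^l$, where
$l=\lceil r/n\rceil$. By Lemma \ref{basic}(2), $\delta/\Omega^l$ is a nonzero
ozone derivation of degree $r-ln\le0$. This contradicts Theorem \ref{core}.
\end{proof}

\end{document}
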